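\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}
\usepackage[shortlabels]{enumitem}

\newcommand{\eps}{\varepsilon}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\dto}{\overset{\mathrm{d}}{\to}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\Gk}[1]{G^{(k)}_{n,#1}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}{Problem}

\title{Sharp thresholds for packing random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two $n$-vertex hypergraphs pack if they can be placed on a common vertex set without sharing an edge. We
(i)~determine the sharp threshold for packing two independent random $k$-uniform hypergraphs, and for equal densities also the limiting probability inside the critical window,
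(ii)~show that the same sharp threshold governs packing a random hypergraph with itself, and
(iii)~prove that any given graph of maximum degree $\Delta\le n/\mathrm{polylog}(n)$ typically packs with $G_{n,q}$ when $\Delta\log\frac1{1-q}\le(2-\eps)\log(n/\Delta)$ and $q$ is bounded away from~$1$, where the constant~$2$ is best possible.

These results answer two questions of Bollob\'as, Janson and Scott, who located the thresholds in~(i) and~(iii) up to constant factors.
The main obstacle is large variance. We remove the part caused by fluctuations in the number of edges, and handle the rest by exposing the random graph in two rounds.
\end{abstract}

\section{Introduction}
When can two graphs be placed edge-disjointly on the same $n$ vertices?
In the worst case the answer is governed by the product of the maximum degrees. Sauer and Spencer~\cite{SS} proved that a product below $n/2$ suffices, and the conjecture of Bollob\'as--Eldridge~\cite{BE} and Catlin~\cite{Cat} puts the truth at about~$n$.
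Bollob\'as, Janson and Scott~\cite{BJS} discovered that a logarithmic factor is gained once one of the graphs is random.
They found the order of magnitude of the threshold, and asked whether a sharp threshold exists for two random hypergraphs and where it lies.
They also asked what happens when the two hypergraphs are equal.
The constant-factor result remains the one used in applications, for instance to friends-and-strangers graphs~\cite{FS}.

This paper answers both questions, and also finds the best constant when one graph is arbitrary:
\begin{itemize}
\itemsep0.1em
\item Two random $k$-uniform hypergraphs of density~$p$ stop packing at $p\sim\sqrt{k!\log n/n^{k-1}}$, and the critical window has a different shape for $k\le3$ than for $k\ge4$. We also treat unequal densities; see Theorems~\ref{thm:sharp} and~\ref{thm:window}.
\item A random hypergraph stops packing with itself at the same sharp threshold; see Theorem~\ref{thm:self}.
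\item Among graphs of given maximum degree, those containing a largest possible clique are asymptotically the hardest to pack with a random graph; see Theorem~\ref{thm:any} and Corollary~\ref{cor:eq}.
\end{itemize}
Our strategy comes from the work of Surya, Warnke and Zhu~\cite{SWZ} on induced copies of one random graph in another.
They traced the failure of the second moment method to the number of edges, and repaired it by exposing the randomness in stages and retaining only pseudorandom outcomes.
We carry this idea over to spanning problems.

Throughout, $k\ge2$ is fixed, $E:=\binom{[n]}k$ and $N:=|E|$.
We identify $k$-uniform hypergraphs ($k$-graphs) on~$[n]$ with subsets of~$E$.
A \emph{packing} of $G$ and $H$ is a permutation $\sigma\in S_n$ with $\sigma G\cap H=\emptyset$.
The random $k$-graph $\Gk p$ contains each $k$-set independently with probability~$p$, and $G_{n,p}:=G^{(2)}_{n,p}$.
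Logarithms are natural, whp means with probability $1-o(1)$ as $n\to\infty$, and
\[ w(q):=\log\frac1{1-q}. \]

\subsection{Packing two random hypergraphs}
For densities bounded away from~$1$, it is shown in~\cite{BJS} that $\Gk p$ and $\Gk q$ whp pack if $pq\le c\log n/n^{k-1}$ with $c>0$ sufficiently small.
We determine the sharp threshold in this entire range.

\begin{thm}[Sharp threshold]\label{thm:sharp}
Fix $k\ge2$ and $\eps\in(0,1)$. Let $G=\Gk p$ and $H=\Gk q$ be independent, where $0<p\le q\le1-\eps$. Then
\[
\lim_{n\to\infty}\Pr(G\text{ and }H\text{ pack})=
\begin{cases}1&\text{if }Np\,w(q)\le(1-\eps)n\log n,\\
0&\text{if }Np\,w(q)\ge(1+\eps)n\log n.\end{cases}
\]
\end{thm}

For $q\to0$ the threshold is thus $pq\sim k!\log n/n^{k-1}$.
Two parts of Theorem~\ref{thm:sharp} are close to earlier work.
For $k=2$ and $q\to0$, our argument is essentially the second moment calculation of Wu, Xu and Yu~\cite{WXY} for positively correlated random graphs, with the sign of the correlation reversed.
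For constant~$q$, one could also use the embedding theorem of Riordan~\cite{Rio} and its hypergraph version~\cite{PP}.

For equal densities we can describe the transition completely.

\begin{thm}[Critical window]\label{thm:window}
Let $X$ be the number of packings of two independent copies of $\Gk p$. Put $\gamma:=N(p^2+p^3)-\log n!$, fix $c\in\mathbb R$, and let $Z$ be a standard normal random variable.
\begin{enumerate}[(i)]
\item If $k\in\{2,3\}$ and $\gamma/\sqrt{2Np^3}\to c$, then
\[ \Pr(X>0)\to\Pr(Z\ge c)\qquad\text{and}\qquad \frac{\log(1+X)}{\sqrt{2Np^3}}\dto\max\{Z-c,0\}. \]
\item If $k\ge4$ and $\gamma\to c$, then $X\dto\Po(e^{-c})$. In particular $\Pr(X>0)\to1-\exp(-e^{-c})$.
\end{enumerate}
\end{thm}

The same two types of limit law occur in~\cite{SWZ}, where the density of the host graph decides between them. Here the uniformity decides.

The next result confirms, at the level of the sharp threshold, the expectation in~\cite{BJS} that taking $G=H$ changes nothing.

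\begin{thm}[Self-packing]\label{thm:self}
Fix $k\ge2$ and $\eps\in(0,1)$, and let $G=\Gk p$. Then
\[
\lim_{n\to\infty}\Pr(G\text{ packs with itself})=
\begin{cases}1&\text{if }Np^2\le(1-\eps)n\log n,\\
0&\text{if }Np^2\ge(1+\eps)n\log n.\end{cases}
\]
In the first case there is whp a packing which is an involution.
\end{thm}

\subsection{Packing a given graph with a random graph}
For graphs, Bollob\'as, Janson and Scott~\cite{BJS} proved a stronger statement: any given graph of maximum degree $\Delta\le n^{1-\Omega(1)}$ whp packs with $G_{n,q}$ if $q\Delta\le c\log n$, with $c>0$ small and $q$ bounded away from~$1$.
Our main result determines the best possible condition of this kind, in a wider range of~$\Delta$.

\begin{thm}[Arbitrary graphs]\label{thm:any}
For every $\eps\in(0,1)$ there is $C>0$ such that the following holds. Let $F$ be a graph on~$[n]$ with maximum degree at most~$\Delta$, where $1\le\Delta\le n/(\log n)^C$, and let $q\le1-\eps$.
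\begin{enumerate}[(i)]
\item If $\Delta w(q)\le(2-\eps)\log(n/\Delta)$, then whp $F$ and $G_{n,q}$ pack.
\item If $\Delta w(q)\ge(2+\eps)\log(n/\Delta)$ and $F$ contains $K_{\Delta+1}$, then whp they do not pack.
\end{enumerate}
\end{thm}

Riordan's theorem~\cite{Rio} yields~(i) with $\log(n/\Delta^4)$ in place of $\log(n/\Delta)$.
That is asymptotically sharp for $\Delta=n^{o(1)}$, but says nothing once $\Delta\ge n^{1/4}$.
For polynomially large~$\Delta$ the structure of~$F$ matters: by Theorem~\ref{thm:sharp}, a random graph with degrees about~$\Delta$ still packs until $\Delta w(q)\sim2\log n$.

Packing $G_{n,q}$ with a disjoint union of cliques means colouring it with prescribed class sizes.
A colouring is \emph{equitable} if its class sizes differ by at most one.

\begin{cor}[Equitable colourings]\label{cor:eq}
For every $\eps\in(0,1/2)$ there is $C>0$ such that the following holds. If $(\log n)^C/n\le q\le1-\eps$ and $j=j(n)$ is an integer with $(1+\eps)nw(q)/(2\log(nq))\le j\le n$, then whp $G_{n,q}$ has an equitable proper $j$-colouring.
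\end{cor}

The chromatic number of $G_{n,q}$ is whp asymptotic to $nw(q)/(2\log(nq))$, by theorems of Bollob\'as~\cite{Bol} and {\L}uczak~\cite{Luc}.
So requiring equitability asymptotically costs nothing when $nq=(\log n)^{\omega(1)}$.
Krivelevich and Patk\'os~\cite{KP} proved this for $q>n^{-1/5+\eps}$, and obtained a factor $2+o(1)$ for smaller~$q$.

\subsection{Intuition and proof heuristics}

\subsubsection{Two random hypergraphs}
If $G$ and $H$ have $m_1$ and $m_2$ edges, the expected number of packings is roughly $n!\exp(-m_1m_2/N)$.
For $p=q$, typical fluctuations of $m_1$ and $m_2$ change the exponent by about $\sqrt{Np^3}$.
At the threshold this quantity tends to infinity exactly when $k\le3$.
The edge counts then decide whether a packing exists, which explains both the large variance and the normal limit in Theorem~\ref{thm:window}.
We neutralize the edge counts either by conditioning on them or by weighting each packing suitably.
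What remains of the second moment is a product over the orbits of a random permutation.

\subsubsection{A given graph and a random graph}
Let $F$ be $\Delta$-regular and $b=n/\Delta$.
Near the threshold, the ratio $\E X^2/(\E X)^2$ for the number $X$ of packings is at least $\exp(\Omega(\Delta\log b))$.
Correcting for the number of edges lowers this to $\exp(O(\Delta b^{-c}))$ for some $c>0$, which is still far too large for Chebyshev's inequality.
We use the bound in a different way.

Place $F$ at random, delete the edges of the random graph that it hits, and choose a random packing of $F$ with what is left.
This new placement can only conflict with the deleted edges.
The corrected estimate shows that its conflicts form components with $O(\Delta b^{-c}+1)$ vertices.
Without the correction we could not rule out that a whole clique of $F$ returns to its old position.
Small components are sparse, so the set of conflicts is well spread out.
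A second round, which deletes a vanishing fraction of the edges at random, then removes all conflicts of some placement.

The resampling step is the proof of the spread lemma~\cite{ALWZ,FKNP} by Mossel, Niles-Weed, Sun and Zadik~\cite{MNSZ}.
Related multi-round arguments appear in~\cite{KNP,Zhu}, and the expansion over connected subgraphs goes back to~\cite{Rio}.
The additional ingredient here is to build the edge-count correction into the resampling step, so that the first round loses no constant factor.

\subsubsection{Pseudorandom properties}
We use the following typical properties, whose routine proofs are in Appendix~\ref{apx:pseudo}.

\begin{lemma}[Pseudorandomness]\label{lem:pseudo}
Fix $k\ge2$ and $\eps\in(0,1)$.
\begin{enumerate}[(i)]
\item Let $Np=(1-\eps)n\log n/w$ with $w=\Theta(1)$. Then whp $G=\Gk p$ has maximum degree $O(\log n)$, and $|G[U]|\le(1-\eps/2)|U|\log n/w$ for all $U\subseteq[n]$.
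\item Let $G$ be a uniformly random $k$-graph with $m\sim\sqrt{Nn\log n}$ edges. Then whp $|G\cap\pi G|\le m/\log n$ for all $\pi\in S_n$ with at most $n^{1/3}$ fixed points.
\end{enumerate}
\end{lemma}

\section{Packing two random hypergraphs}\label{sec:two}
We first collect estimates for orbits, and then prove Theorems~\ref{thm:sharp}--\ref{thm:self} in turn.
Implicit constants may depend on $k$ and~$\eps$, and $n$ is always large.

\subsection{Orbits of permutations}
For $\pi\in S_n$, let $f=f(\pi)$ be the number of fixed points, and $y=y(\pi)$ the number of vertices in cycles of length at most~$2k$.
A $k$-set fixed by $\pi$ either consists of fixed points, or contains a moved vertex~$v$ from a cycle of length at most~$k$ together with $\pi(v)$. Hence
\begin{equation}\label{eq:fixed}
|\{x\in E:\pi x=x\}|\le\binom fk+\min\{y,n-f\}\,n^{k-2}.
\end{equation}
As in~\cite{CK,WXY}, second moments will factor over the orbits $O$ of $\pi$ on~$E$. Define
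\[ \Phi_r(\pi):=\prod_O\bigl(1+r^{|O|}\bigr). \]
The following lemma is proved in Appendix~\ref{apx:orbits}.

\begin{lemma}\label{lem:orbits}
Let $a>0$ and $\beta\in(0,1]$ be constants.
\begin{enumerate}[(i)]
\item If $0\le r\le an\log n/N$, then uniformly in $\pi$,
\[ \log\Phi_r(\pi)\le af^2\log n/n+O(y\log^2n/n)+o(1). \]
\item Let $\pi$ be uniformly random and $W:=\exp(af^2\log n/n+uy)$, where $0\le u=o(1)$. If $a\beta<1$, then
\[ \E\bigl[W\ind{f\le n^{1/3}}\bigr]\le1+o(1)\qquad\text{and}\qquad\E\bigl[W\ind{n^{1/3}<f\le\beta n}\bigr]=o(1). \]
\end{enumerate}
\end{lemma}

We also use two standard estimates. For $0\le v\le n$, the falling factorial satisfies
\begin{equation}\label{eq:falling}
(n)_v\ge n^ve^{-v^2/n}\ge(n/e)^v .
\end{equation}
An $n$-vertex graph of maximum degree at most $\Delta$ has at most $n(4\Delta)^{v-1}$ subtrees with $v$ vertices, because there are at most $4^{v-1}$ rooted plane trees of that size.

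\subsection{Sharp threshold: Proof of Theorem~\ref{thm:sharp}}
Write $w=w(q)$. If $Npw\ge(1+\eps)n\log n$, then $Np\to\infty$, so whp $|G|\ge(1-\eps/3)Np$.
Given such a~$G$, the expected number of packings is $n!\,e^{-w|G|}\le n^{-\eps n/3}=o(1)$.

Now assume $Npw\le(1-\eps)n\log n$. Since $p^2\le pw$, we have $p=o(1)$.
By passing to subsequences, we may assume that one of the following cases holds for all~$n$.

\medskip\noindent\textbf{Case $q\le\eps/4$:}
Put $r:=pq/((1-p)(1-q))$, so that $Nr\le(1-\eps/2)n\log n$. For $x\in E$ let
\[ \chi_x:=\frac{\ind{x\in G}-p}{\sqrt{p(1-p)}},\qquad\psi_x:=\frac{\ind{x\in H}-q}{\sqrt{q(1-q)}}. \]
These variables are independent, with mean~$0$ and variance~$1$. Define
\[ L_\sigma:=\prod_{x\in E}\bigl(1-\sqrt r\,\chi_x\psi_{\sigma x}\bigr),\qquad L:=\frac1{n!}\sum_\sigma L_\sigma. \]
The factor indexed by $x$ vanishes when $x\in G$ and $\sigma x\in H$. So $L\ne0$ implies that a packing exists. Also $\E L=1$.

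In $L_\sigma L_\tau$ every variable occurs in exactly two factors.
The factors therefore form cycles, one of length $2|O|$ for each orbit $O$ of $\tau^{-1}\sigma$.
On expanding the product, a term has nonzero mean only if it uses all or none of the nonconstant summands of each cycle.
Thus $\E L_\sigma L_\tau=\Phi_r(\tau^{-1}\sigma)$.
Lemma~\ref{lem:orbits} with $a=1-\eps/2$ and $\beta=1$ gives $\E L^2\le1+o(1)$, and Chebyshev's inequality completes this case.

\medskip\noindent\textbf{Case $q>\eps/4$:}
Here $w=\Theta(1)$, and by monotonicity we may assume $Npw=(1-\eps)n\log n$.
We first expose~$G$, and assume that it has the properties in Lemma~\ref{lem:pseudo}(i), with maximum degree at most $\Delta=\Theta(\log n)$.
For $k=2$ we apply Proposition~\ref{prop:main} below, with $d=(2-\eps)\log n/w$ and a smaller constant in place of~$\eps$.

Let $k\ge3$, put $\theta:=q/(1-q)$, and let $\pi$ be a uniform permutation. The number $X$ of packings satisfies
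\begin{equation}\label{eq:plain}
\frac{\E X^2}{(\E X)^2}=\E(1+\theta)^{|\pi G\cap G|}=\sum_{J\subseteq G}\theta^{|J|}\,\Pr(\pi J\subseteq G).
\end{equation}
A connected $J$ with $v$ vertices has at most $n(k\Delta)^{v-1}$ embeddings into~$G$, and there are at most $n(4k\Delta)^{v-1}$ possibilities for its vertex set~$U$.
Given $U$, the sum of $\theta^{|J|}$ is at most
\[ (1+\theta)^{|G[U]|}\le\min\{n^{(1-\eps/2)v},e^{wv^k}\}. \]
Splitting $J$ into components and using~\eqref{eq:falling}, we see that the logarithm of~\eqref{eq:plain} is at most
\[ \sum_{v\ge k}n^2\Bigl(\frac{4ek^2\Delta^2}n\Bigr)^v\min\bigl\{n^{(1-\eps/2)v},e^{wv^k}\bigr\}. \]
The terms with $v\ge12/\eps$ are at most $n^{2-\eps v/3}$, and each of the others is at most $n^{2-v+o(1)}$.
Since $k\ge3$ the sum is $o(1)$, so whp $X>0$.\qed

\subsection{Critical window: Proof of Theorem~\ref{thm:window}}
We first fix the numbers of edges. Let $G$ and $H$ be independent uniformly random $k$-graphs with $m_1$ and $m_2$ edges.
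Each permutation is a packing with probability $P:=\binom{N-m_1}{m_2}/\binom N{m_2}$. Put $\lambda:=n!P$.

\begin{lemma}[Fixed numbers of edges]\label{lem:uniform}
Let $m_1,m_2\sim\sqrt{Nn\log n}$, and let $X$ count the packings.
If $\lambda\to\infty$, then $X/\lambda\to1$ in probability. If $\lambda\to\lambda_0<\infty$, then $X\dto\Po(\lambda_0)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
In both cases the assumption on $\gamma$ forces $Np^2\sim n\log n$.
Write the two edge counts as $m_i=Np+\sqrt{Np}\,Z_i$, so that $Z_1,Z_2$ converge to independent standard normal variables. Taylor expansion gives
\[ \log P=\sum_{i<m_2}\log\Bigl(1-\frac{m_1}{N-i}\Bigr)=-\frac{m_1m_2}N-\frac{m_1m_2(m_1+m_2)}{2N^2}+O(Np^4+p^2). \]
So, as long as $Z_1$ and $Z_2$ are bounded,
\[ \log\lambda=-\gamma-\sqrt{Np^3}\,(Z_1+Z_2)+O\bigl(Np^4+p+p\sqrt{Np^3}\bigr). \]
For $k\le3$ we have $Np^3\to\infty$, and the error term is $o(\sqrt{Np^3})$. Hence $\log\lambda/\sqrt{2Np^3}\dto Z-c$.
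For $k\ge4$ we have $Np^3\to0$, and $\lambda\to e^{-c}$ in probability.
Both claims follow by applying Lemma~\ref{lem:uniform} conditionally on $(m_1,m_2)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:uniform}]
Let $P_\pi$ be the probability that both the identity and $\pi$ are packings, so that $\E X(X-1)=n!\sum_{\pi\ne\mathrm{id}}P_\pi$.
Put $p_i:=m_i/N$ and $r:=p_1p_2/((1-p_1)(1-p_2))$.

\medskip\noindent\textbf{Case $f(\pi)\le n/2$:}
We claim that $P_\pi\le P^2\Phi_r(\pi)$. By symmetry assume $m_1\le m_2$.
We use the following standard facts~\cite{Fil,Jam}.
The space of real functions on $m_1$-subsets of $E$ is a direct sum $V_0\oplus\dots\oplus V_{m_1}$ of subspaces invariant under permutations of~$E$.
The space $V_j$ is spanned by the functions $\phi(G)=\prod_{i\le j}(\ind{x_i\in G}-\ind{x_i'\in G})$ with distinct $x_1,x_1',\dots,x_j,x_j'\in E$.
The trace of $\pi$ on $V_j$ is $t_j-t_{j-1}$, where $t_j$ counts the $\pi$-invariant $j$-subsets of~$E$ and $t_{-1}=0$.

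Consider the Markov chain that moves from $G$ to a uniform $m_2$-set $H$ disjoint from~$G$, and then to a uniform $m_1$-set $G'$ disjoint from~$H$. Let $T$ be its transition matrix.
Counting triples shows that $P_\pi/P^2=\sum_GT(G,\pi G)$.
For $\phi$ as above,
\[ \E[\phi(G')\mid H]=(-1)^j\frac{(m_1)_j}{(N-m_2)_j}\,\phi(H). \]
Indeed, both sides vanish unless $H$ contains exactly one element of each pair, and in that case $G'$ must contain the other $j$ elements.
The first step is analogous. So $T$ acts on $V_j$ as the scalar
\[ \frac{(m_1)_j(m_2)_j}{(N-m_1)_j(N-m_2)_j}\in[0,r^j]. \]
Therefore $P_\pi/P^2\le\sum_jr^jt_j=\Phi_r(\pi)$, as claimed.
By Lemma~\ref{lem:orbits} with $a=1.1$ and $\beta=1/2$, these permutations contribute at most $(1+o(1))\lambda^2$ to $\E X(X-1)$, and those with $f>n^{1/3}$ contribute $o(\lambda^2)$.

\medskip\noindent\textbf{Case $f(\pi)>n/2$:}
Let $j:=n-f\ge2$. Assign each $k$-set independently to $G$, to $H$, or to neither, with probabilities $p_1$, $p_2$ and $1-p_1-p_2$.
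Conditioning on $|G|=m_1$ and $|H|=m_2$ gives the law of $(G,H)$ given that the identity is a packing.
By Stirling's formula, this conditioning event has probability $\Theta((m_1m_2)^{-1/2})=n^{-(k+1)/2+o(1)}$.

In the independent model, consider an orbit of length $\ell\ge2$.
Its transfer matrix shows that it contains no $x\in G$ with $\pi x\in H$ with probability $z_1^\ell+z_2^\ell$, where $z_1,z_2>0$ are the roots of $z^2-z+p_1p_2$.
This is at most $(z_1^2+z_2^2)^{\ell/2}\le e^{-\ell p_1p_2}$.
By~\eqref{eq:fixed}, at least $N(1-(1-j/n)^k-O(j/n^2))$ of the $k$-sets are moved.
This number is at least $(3/2-o(1))Nj/n$, and it is $(k-o(1))Nj/n$ for $j\le\log n$.
Since $Np_1p_2\sim n\log n$ and at most $n^j$ permutations move $j$ vertices,
\[ \sum_{\substack{\pi\ne\mathrm{id}\\ f(\pi)>n/2}}\frac{P_\pi}P\le n^{(k+1)/2+o(1)}\Bigl(\sum_{2\le j\le\log n}n^{-(k-1-o(1))j}+\sum_{j>\log n}n^{-j/3}\Bigr)=n^{(5-3k)/2+o(1)}=o(1). \]

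Together the two cases give
\begin{equation}\label{eq:var}
\operatorname{Var}X\le(1+o(1))\lambda+o(\lambda^2),
\end{equation}
which settles $\lambda\to\infty$. Markov's inequality settles $\lambda\to0$.

\medskip\noindent\textbf{Poisson limit:}
Let $0<\lambda_0<\infty$ and fix $\Lambda>\lambda_0$.
Increasing $m_2$ by one multiplies $\lambda$ by $1-m_1/(N-m_2)$.
So there is an integer $s\sim\log(\Lambda/\lambda_0)/p_1$ for which the edge counts $(m_1,m_2-s)$ give expectation $\Lambda+o(1)$. Note that $s=o(m_2)$.
Generate $H$ by adding $s$ random new edges to a uniform $k$-graph $H'$ with $m_2-s$ edges, and let $X'$ count the packings of $G$ and~$H'$.

By the two cases above, whp any two distinct packings $\sigma,\tau$ of $G$ and $H'$ agree on at most $n^{1/3}$ vertices.
By Lemma~\ref{lem:pseudo}(ii), whp all such pairs satisfy $|\sigma G\cap\tau G|\le m_1/\log n$.
Condition on $G$ and $H'$ with this property and with $X'=x$, where $x$ is fixed.
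Any $i$ of the $x$ packings cover $(i+o(1))m_1$ non-edges of~$H'$, so they all survive with probability $(\lambda_0/\Lambda)^i+o(1)$.
By the method of moments, $X$ is asymptotically $\mathrm{Bin}(x,\lambda_0/\Lambda)$.
Finally, \eqref{eq:var} shows that $|X'-\Lambda|\le\Lambda^{2/3}$ with probability at least $1-\Lambda^{-1/3}-o(1)$.
Letting first $n\to\infty$ and then $\Lambda\to\infty$ gives $X\dto\Po(\lambda_0)$.
\end{proof}

\subsection{Self-packing: Proof of Theorem~\ref{thm:self}}
\textbf{Above the threshold:}
By monotonicity assume $Np^2=(1+\eps)n\log n$.
A permutation $\pi$ is a packing if and only if no orbit contains a $k$-set $x$ with $x,\pi x\in G$.
For orbits of length $\ell=1$ and $\ell=2$ this has probability $1-p$ and $1-p^2$, so at most $e^{-\ell p^2/2}$.
For $\ell\ge3$ it has probability $z_1^\ell+z_2^\ell$, where $z_1=1-p^2+O(p^3)$ and $z_2\in[-p,0]$ are the roots of $z^2-(1-p)z-p(1-p)$.
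This is at most $e^{-(1-O(p))\ell p^2}$.

Suppose that $\pi^2$ fixes exactly $j$ vertices.
By~\eqref{eq:fixed}, at most $N(j+O(1))/n$ of the $k$-sets lie in orbits of length at most two.
So $\pi$ is a packing with probability at most $n^{-(1+\eps-o(1))(n-j/2)}$.
There are at most $2^n\cdot2^jj^{j/2}\cdot(n-j)!\le4^nn^{n-j/2}$ such permutations.
Summing over~$j$, the expected number of packings is $o(1)$.

\medskip\noindent\textbf{Below the threshold:}
Assume $p>0$, and put $\rho:=p/(1-p)$ and $r:=\rho^2$, so that $Nr\le(1-\eps/2)n\log n$.
Fix disjoint vertex sets $U_1,U_2$ of size $h:=\lfloor n/2\rfloor$, and let $\mathcal I$ be the set of involutions that exchange them.
With $\chi_x$ as before, for $\sigma\in\mathcal I$ let
\[ L_\sigma:=\prod_{\{x,\sigma x\}:\,\sigma x\ne x}(1-\rho\chi_x\chi_{\sigma x})\prod_{x:\,\sigma x=x}(1-\sqrt\rho\,\chi_x). \]
Then $\E L_\sigma=1$, and $L_\sigma=0$ unless $\sigma$ is a packing.
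It suffices to show that the average of $\E L_\sigma L_\tau$ over $\sigma,\tau\in\mathcal I$ is at most $1+o(1)$.

Every $\chi_x$ again occurs in exactly two factors of $L_\sigma L_\tau$.
So $E$ splits into alternating cycles, and paths whose ends are fixed by $\sigma$ or~$\tau$.
A cycle through $2\ell$ of the $k$-sets contributes the factor $1+r^\ell$ to $\E L_\sigma L_\tau$, and consists of two orbits of $\pi:=\sigma\tau$ of length~$\ell$.
A path through $s$ of the $k$-sets contributes $1+(-1)^{s-1}\rho^s$.

There are $O(n^{k/2})$ paths, so those with $s\ge2$ contribute at most $\exp(O(\rho^3n^{k/2}))=1+o(1)$.
A path with $s=1$ is a $k$-set invariant under both $\sigma$ and~$\tau$.
It is determined by at most $k/2$ of its vertices, all lying in cycles of $\pi$ of length at most~$k$.
So there are $O(y(\pi)^{k/2})$ such paths, and they contribute at most $\exp(O(y(\pi)\sqrt{\log n/n}))$. Altogether,
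\[ \E L_\sigma L_\tau\le(1+o(1))\,\Phi_r(\pi)^{1/2}\exp\bigl(O(y(\pi)n^{-1/3})\bigr). \]
For independent uniform $\sigma,\tau\in\mathcal I$, the restriction $g$ of $\pi$ to $U_1$ is a uniform permutation, and the restriction to $U_2$ has the same cycle type.
Hence $f(\pi)\le2f(g)+1$ and $y(\pi)\le2y(g)+1$. Lemma~\ref{lem:orbits}(i) gives
\[ \E L_\sigma L_\tau\le(1+o(1))\exp\bigl((1-\eps/3)f(g)^2\log h/h+O(y(g)n^{-1/3})\bigr). \]
Lemma~\ref{lem:orbits}(ii), applied to $g\in S_h$ with $\beta=1$, completes the proof.\qed

\section{Packing a given graph with a random graph}\label{sec:any}
In this section $k=2$, and we use nothing from Section~\ref{sec:two} except~\eqref{eq:falling} and the bound on subtrees.
We prove a version of Theorem~\ref{thm:any}(i) that separates the maximum degree from the density of subgraphs.

\begin{prop}\label{prop:main}
For every $\eps\in(0,1)$ there is $C>0$ such that the following holds.
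Let $F$ be a graph on $[n]$ with maximum degree at most $\Delta\ge1$ and $|F[U]|\le d|U|/2$ for all $U\subseteq[n]$.
Put $b:=n/\Delta$. If $b\ge(\log n)^C$ and
\begin{equation}\label{eq:hyp}
q\le1-\eps,\qquad q\Delta\le\eps^{-1}\log b,\qquad d\,w(q)\le(2-\eps)\log b,
\end{equation}
then whp $F$ and $G_{n,q}$ pack.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:any} and Corollary~\ref{cor:eq}]
For part~(i) we may assume $\eps\le1/2$. We then apply Proposition~\ref{prop:main} with $d=\Delta$, using $q\le w(q)$.
In part~(ii), a packing requires an independent set of size $\Delta+1$ in $G_{n,q}$.
The expected number of these is at most $(eb\,e^{-\Delta w(q)/2})^{\Delta+1}=o(1)$.

For the corollary, let $F$ be a union of $j$ disjoint cliques whose sizes differ by at most one.
Its maximum degree is at most $\Delta:=2\log(nq)/((1+\eps)w(q))$.
Since $n/\Delta\ge nq/(2\log(nq))$, we have $\log(n/\Delta)\ge(1-o(1))\log(nq)$.
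So part~(i) applies with $\eps/2$ in place of~$\eps$, provided the constant $C$ in the corollary is large enough.
\end{proof}

We may assume that $d\le\Delta$, $q>0$ and $m:=|F|>0$.
For a set of edges $J$, let $v(J)$ be the number of vertices it covers.
For connected $J$, put $h(J):=2m/n^2$ if $v(J)=2$, and $h(J):=b^{1-v(J)}$ otherwise. In both cases $h(J)\le b^{1-v(J)}$.
By embedding a spanning tree of each component and using~\eqref{eq:falling}, a uniform permutation $\pi$ satisfies
\begin{equation}\label{eq:embed}
\Pr(\pi J\subseteq F)\le e^{v(J)^2/n}\prod_ih(J_i),
\end{equation}
where the $J_i$ are the components of~$J$.

\subsection{First round: A placement with sparse conflicts}
Let $H=G_{n,q}$, let $\sigma\in S_n$ be uniform and independent of~$H$, and put $Y:=H\setminus\sigma F$.
Using fresh randomness, sample $\tau$ from the conditional law of $\sigma$ given~$Y$.
Then $\tau F\cap Y=\emptyset$, so the set of conflicts of $\tau$ is
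\begin{equation}\label{eq:M}
M:=\tau F\cap H=\sigma F\cap\tau F\cap H .
\end{equation}
Call a graph \emph{$D$-sparse} if each of its edge subsets $S$ satisfies $|S|\le Dv(S)$.

\begin{lemma}\label{lem:first}
For every $\eps\in(0,1)$ there is $D>0$ such that, if $b\to\infty$ and~\eqref{eq:hyp} holds, then whp $M$ is $D$-sparse.
\end{lemma}

\begin{proof}
Set
\[ c:=\eps/24,\qquad D:=\lceil3/c\rceil,\qquad v_0:=\max\{\Delta b^{-3c},\,6/c\}. \]
Let $\mathcal B$ be the increasing family of graphs having a component with at least $v_0$ vertices.
We show in two steps that whp $M\notin\mathcal B$, and then deduce sparsity.

\medskip\noindent\textbf{Correcting for the number of edges:}
Let $\alpha:=m/N\le2/b$, $\theta:=q/(1-q)$ and $\mu:=\theta\alpha m$.
By~\eqref{eq:hyp} we have $\theta=O(1)$, $\theta\Delta=O(\log b)$ and $\mu=O(\Delta\log b)$.
Let $P_s$ be the law of $Y$ given $\sigma=s$.
We compare it with the law $Q$ of $G_{n,q(1-\alpha)}$, which has the same expected number of edges as~$Y$.

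Put $L(A):=\Pr(Y=A)/Q(A)$ for graphs~$A$. Then $\Pr(L(Y)<\eta)\le\eta$ for all $\eta>0$. Whenever $L(A)>0$, we have
\[ \Pr(\sigma=s,\tau=s',Y=A)=\frac1{(n!)^2}\cdot\frac{P_s(A)P_{s'}(A)}{Q(A)L(A)}. \]
Given $(\sigma,\tau,Y)$, the edges of $\sigma F$ still lie in $H$ independently with probability~$q$.
Let $\varphi(s,s')$ be the probability that a $q$-random subset of $sF\cap s'F$ belongs to~$\mathcal B$.
By~\eqref{eq:M}, for every $\eta>0$,
\begin{equation}\label{eq:Xi}
\Pr(M\in\mathcal B)\le\eta+\frac\Xi\eta,\qquad\text{where}\quad
\Xi:=\frac1{(n!)^2}\sum_{s,s'}\varphi(s,s')\sum_A\frac{P_s(A)P_{s'}(A)}{Q(A)}.
\end{equation}
It therefore suffices to show that $\Xi=o(1)$.

The sum over $A$ factorizes over the vertex pairs. A pair lying in both, exactly one, or neither of $sF$ and $s'F$ contributes, respectively,
\[ \frac{1+\theta}{1+\theta\alpha},\qquad\frac1{1+\theta\alpha},\qquad1+\frac{\theta\alpha^2}{(1-\alpha)(1+\theta\alpha)}. \]
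With $I:=|sF\cap s'F|$, there are $I$, $2(m-I)$ and $N-2m+I$ pairs of these types.
Since $\theta\alpha m=\theta\alpha^2N=\mu$, the product is at most
\[ e^{-\mu+O(\mu/b)}\,t^I,\qquad\text{where}\quad t:=(1+\theta)\Bigl(1+\frac{\theta\alpha}{1-\alpha}\Bigr). \]
Put $\vartheta:=t-1=\theta(1+O(1/b))$. As $\mathcal B$ is increasing and $\vartheta/t\ge q$, we may bound $\varphi(s,s')$ by using a $(\vartheta/t)$-random subset instead.
This gives $t^I\varphi(s,s')\le\sum_J\vartheta^{|J|}$, summed over all $J\subseteq sF\cap s'F$ in~$\mathcal B$. Hence
\begin{equation}\label{eq:Xi2}
\Xi\le e^{-\mu+O(\mu/b)}\sum_{J\subseteq F,\ J\in\mathcal B}\vartheta^{|J|}\,\Pr(\pi J\subseteq F).
\end{equation}

\medskip\noindent\textbf{Summing over components:}
Let $W_v$ be the sum of $\vartheta^{|J|}h(J)$ over connected $J\subseteq F$ with $v(J)=v$. Then
\[ W_2\le\vartheta\alpha m=\mu(1+O(1/b)). \]
For $v\ge3$ we choose a spanning tree of~$J$, and then an arbitrary set of further edges on the same vertices. This gives
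\[ W_v\le n\Bigl(\frac{4\vartheta\Delta}b\Bigr)^{v-1}t^{\min\{dv,\,v^2\}/2}. \]
Here $\vartheta\Delta=O(\log b)$ and $n=\Delta b$. By~\eqref{eq:hyp} and $d\le\Delta$, we also have $t^{d/2}\le b^{1-\eps/2}e^{O(\theta\Delta/b)}\le2b^{1-\eps/2}$.
For $v\ge12/\eps$ it follows that $W_v\le\Delta b^{2-\eps v/3}\le\Delta b^{-\eps v/6}$.
For $3\le v<12/\eps$ we use $t=O(1)$ to get $W_v=O(\Delta\log^2b/b)\le\Delta b^{-1/2}$. In both ranges,
\begin{equation}\label{eq:Wv}
W_v\le\Delta b^{-cv}.
\end{equation}
Let $\Psi(z):=\sum_{v\ge2}W_vz^v$ and $\xi:=b^{-1/2}$. Then~\eqref{eq:Wv} yields
\[ \Psi(e^\xi)\le\mu+O(\Delta b^{-3c}),\qquad\Psi(e^2)=O(\Delta\log b). \]

We insert~\eqref{eq:embed} into~\eqref{eq:Xi2}.
The factor $e^{v(J)^2/n}$ is at most $e^{\xi v(J)}$ if $v(J)\le\xi n$, and at most $e^{2v(J)-\xi n}$ otherwise.
In the first case we single out a component with at least $v_0$ vertices.
In both cases we sum over the remaining components without requiring them to be disjoint. This gives
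\[ \Xi\le e^{-\mu+O(\mu/b)}\Bigl(e^{\Psi(e^\xi)}\sum_{v\ge v_0}W_ve^{\xi v}+e^{\Psi(e^2)-\xi n}\Bigr). \]
The second term is $o(1)$, because $\xi n=\Delta b^{1/2}$.
In the first term $e^\mu$ cancels, and what remains is at most
\[ e^{O(\Delta b^{-3c})}\cdot2\Delta(eb^{-c})^{v_0}\le\Delta b^{-cv_0/2}. \]
If $\Delta\le b$, this is at most $b^{-2}$, since $v_0\ge6/c$.
If $\Delta>b$, then $\Delta>\sqrt n$ and $v_0\ge\sqrt\Delta$, so it is again $o(1)$.
Thus $\Xi=o(1)$, and~\eqref{eq:Xi} shows that whp $M\notin\mathcal B$.

\medskip\noindent\textbf{Small components are sparse:}
Since $M\subseteq\sigma F\cap H$, it remains to show that whp $\sigma F\cap H$ has no connected subgraph with $v<v_0$ vertices and more than $Dv$ edges.
Such a subgraph has $v>2D\ge6/c$. Hence $v<\Delta b^{-3c}$, and so $qv\le b^{-2c}$.
It contains a spanning tree and $(D-1)v$ further edges. The expected number of these configurations is at most
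\[ n(4q\Delta)^{v-1}\binom{\binom v2}{(D-1)v}q^{(D-1)v}\le n\bigl[O(\log b)\,(qv)^{D-1}\bigr]^v. \]
As $c(D-1)\ge2$, the bracket is at most $1/e$. So the terms with $v\ge3\log n$ sum to $o(1)$.
For $v<3\log n$ we have $qv\le n^{-c}$: this follows from $qv\le b^{-2c}$ if $b\ge\sqrt n$, and from $q=O(\log n/\Delta)$ otherwise.
The bracket is then at most $1/n$, so these terms also sum to $o(1)$.
\end{proof}

\subsection{Second round: Proof of Proposition~\ref{prop:main}}
We use the following form of the theorem of Frankston, Kahn, Narayanan and Park~\cite{FKNP}; see also~\cite{PaPh}.

\begin{thm}[\cite{FKNP}]\label{thm:spread}
There is an absolute constant $K$ with the following property.
Let $\nu$ be a probability measure on the subsets of a set of size $N\ge2$, with $\nu(\{M:S\subseteq M\})\le\kappa^{|S|}$ for all~$S$.
Then a random subset containing each element independently with probability $\min\{1,K\kappa\log N\}$ contains a member of the support of~$\nu$ with probability at least~$1/2$.
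\end{thm}

Put $\delta:=1/\log n$. Let $H=G_{n,q/(1-\delta)}$ and $R=G_{n,\delta}$ be independent, so that $H\setminus R$ is distributed as $G_{n,q}$.
Since $q\le1-\eps$, we have $w(q/(1-\delta))=(1+O(\delta))w(q)$.
Hence the density of $H$ satisfies~\eqref{eq:hyp} with $\eps/2$ in place of~$\eps$.
Let $D$ be the corresponding constant from Lemma~\ref{lem:first}, and set $C:=6D$.

Construct $\sigma$, $\tau$ and $M$ from $H$ as in the first round.
By Lemma~\ref{lem:first} and Markov's inequality, whp $H$ satisfies
\[ \Pr(M\text{ is $D$-sparse}\mid H)\ge1/2. \]
Fix such an~$H$, and let $\nu$ be the law of $M$ given $H$ and given that $M$ is $D$-sparse.

Let $S$ be a nonempty subset of some member of the support of~$\nu$.
Then $v(S)\ge|S|/D$, and $S$ has at most $v(S)/2$ components.
Recall that $M\subseteq\sigma F$ and that $\sigma$ is independent of~$H$. So~\eqref{eq:embed} gives
\[ \nu(\{M:S\subseteq M\})\le2\,\Pr(S\subseteq\sigma F)\le2\Bigl(\frac{e^2}b\Bigr)^{v(S)/2}\le\kappa^{|S|},\qquad\kappa:=2\Bigl(\frac{e^2}b\Bigr)^{1/(2D)}. \]
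For all other $S$ this bound is trivial.

Since $b\ge(\log n)^{6D}$, we have $\kappa=O(\log^{-3}n)$.
Thus $R$ can be coupled to contain $\Omega(\log n)$ independent random sets of density $K\kappa\log N$.
By Theorem~\ref{thm:spread}, whp $R$ contains a member of the support of~$\nu$.
This member equals $\tau F\cap H$ for some permutation~$\tau$, and then $\tau F\cap(H\setminus R)=\emptyset$.\qed

\section{Concluding remarks}
We determined the sharp packing threshold for two random hypergraphs, for a random hypergraph and itself, and for the worst graph of given maximum degree.
Three questions remain open.

\begin{problem}[Dense graphs]
Does Theorem~\ref{thm:any} hold for all $\Delta=o(n)$?
\end{problem}
Lemma~\ref{lem:first} already covers this range. The only obstacle in our proof is the factor $\log N$ in Theorem~\ref{thm:spread}.

\begin{problem}[Individual thresholds]
Determine the sharp threshold for packing $G_{n,q}$ with a given $\Delta$-regular graph.
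\end{problem}
For $\Delta\to\infty$ in the range of Theorem~\ref{thm:any}, that theorem and the first moment confine the critical value of $\Delta w(q)$ asymptotically to the interval from $2\log(n/\Delta)$ to $2\log n$.

\begin{problem}[Self-packing window]
Find the analogue of Theorem~\ref{thm:window} for packing $\Gk p$ with itself.
\end{problem}
By Theorem~\ref{thm:self}, involutions alone reach the first-order threshold. They may therefore affect the location of the window.

\appendix

\section{Proof of Lemma~\ref{lem:orbits}: Orbit estimates}\label{apx:orbits}
(i) Let $c_\ell$ be the number of orbits of length~$\ell$ on~$E$. Then $\log\Phi_r(\pi)\le rc_1+r^2c_2+r^3N$.
By~\eqref{eq:fixed} and $\binom fk\le N(f/n)^2$, we have $rc_1\le af^2\log n/n+O(y\log n/n)$.
A $k$-set fixed by $\pi^2$ consists of vertices in cycles of $\pi$ of length at most~$2k$.
So $c_2\le\binom yk\le Ny/n$, and $r^2c_2=O(y\log^2n/n)$. Finally $r^3N=O(\log^3n/n)$.

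(ii) Let $C_\ell$ count the cycles of $\pi$ of length~$\ell$.
Choosing the cycles directly gives $\E\prod_\ell\binom{C_\ell}{i_\ell}\le\prod_\ell(\ell^{i_\ell}i_\ell!)^{-1}$.
By the binomial theorem, for every $0\le u'=o(1)$,
\begin{equation}\label{eq:mgf}
\E e^{u'y}\le\exp\Bigl(\sum_{\ell\le2k}(e^{u'\ell}-1)/\ell\Bigr)=1+o(1).
\end{equation}
If $f\le n^{1/3}$ then $W\le(1+o(1))e^{uy}$, so the first claim follows.

For the second, fix $s>1$ with $sa\beta<1$.
By H\"older's inequality, \eqref{eq:mgf} and $\Pr(f=j)\le1/j!\le(e/j)^j$, it suffices to show that
\[ \sum_{n^{1/3}<j\le\beta n}\exp\bigl(j\,[\,sa(j/n)\log n-\log j+1\,]\bigr)=o(1). \]
If $j\le n/(4sa)$, the square bracket is at most $1-\frac1{12}\log n$.
Otherwise it is at most $(sa\beta-1)\log n+O(1)$.
In both cases it is at most $-1$ for large~$n$, which suffices.\qed

\section{Proof of Lemma~\ref{lem:pseudo}: Pseudorandom properties}\label{apx:pseudo}
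We use the Chernoff bounds from~\cite[Section~2.1]{JLR}.
If $B$ is a sum of independent indicators with $\E B\le\beta x$ and $\beta<1$, then $\Pr(B\ge x)\le\exp(-x(\beta-1-\log\beta))$.
For $\beta=1/7$ this is at most $e^{-x}$.

(i) Each degree has mean $\Theta(\log n)$, so a union bound gives the claim on the maximum degree.
Let $|U|=u\ge1$ and $x:=(1-\eps/2)u\log n/w$.
Then $\E|G[U]|\le Np(u/n)^2\le\beta x$, where $\beta:=(1-\eps/2)u/n$.
Since $\beta-1-\log\beta=\Omega(\log(en/u))$ uniformly in~$u$, we get
\[ \Pr(|G[U]|\ge x)\le\exp\bigl(-\Omega(u\log(en/u)\log n)\bigr). \]
There are at most $\exp(u\log(en/u))$ sets of size~$u$, so a union bound completes the proof.

(ii) At the cost of a factor $N+1$ in the failure probability, we may work in $\Gk p$ with $p=m/N$.
Fix $\pi$ with $f(\pi)\le n^{1/3}$. By~\eqref{eq:fixed} it fixes $O(N/n)$ of the $k$-sets.
So $|G\cap\pi G|=\sum_x\ind{x,\pi x\in G}$ has mean $O(m/n+mp)=o(m/\log n)$.
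Going around each orbit, we can split this sum into three sums of independent indicators. Therefore
\[ \Pr(|G\cap\pi G|>m/\log n)\le3e^{-m/(3\log n)}. \]
As $m\ge n^{3/2}$, this is $o(1/(N\cdot n!))$, and a union bound over $\pi$ finishes the proof.\qed

\end{document}
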